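# A global criterion for ferromagnetism of 3d impurities with a partly filled $t_2$ gap level in III-V semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahadevan and Zunger inferred from two collinear states of an impurity pair that a partly filled $t_2$ gap level makes a 3d-doped III-V semiconductor ferromagnetic. We determine when this rule gives the true ground state of the one-electron Hamiltonian behind their picture. For any number and positions of impurities, and to all orders in the $p$-$d$ hybridization, we bound the energy of *every* spin arrangement from below by an explicit Heisenberg form. The form is computed from the ferromagnetic solution alone and is exact for that solution. It covers both dangling-bond-hybrid and crystal-field-resonance gap levels, provided they form a narrow band. We use it to prove ferromagnetism of infinite dilute arrays at finite hole density, in both metallic and insulating cases. For a simple cubic array dominated by nearest-neighbor hopping, the result holds at every partial filling. Partial filling alone is not sufficient, as we show with an exactly solvable cluster. The missing condition is that the density matrix of the holes connect the impurities.

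## I. Introduction: from impurity pairs to the ground state of the crystal

A 3d impurity in a III-V host produces two $t_2$ levels per spin. One is a crystal-field resonance (CFR), centered on the metal atom. The other is a dangling bond hybrid (DBH), centered on its anion neighbors. Mahadevan and Zunger [1] showed that either can carry the hole. They also found that parallel spins are strongly favored when the gap level has $t_2$ symmetry and is partly filled, as for Mn and Cr in GaAs. We call this the *occupancy rule*.

The evidence for the rule is the energy difference between the parallel and antiparallel states of a pair. Extending it to a crystal involves three assumptions.

(i) *A few configurations, or infinitesimal rotations, identify the ground state.* The energy of an itinerant system is not a sum of pair terms, so a distant noncollinear state could lie lower.

(ii) *The host can be eliminated in favor of hopping between gap levels.* An error that is merely small per impurity is not enough here, because slowly twisted spins cost arbitrarily little energy.

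(iii) *Partial occupancy is sufficient.*

We examine these assumptions analytically, with the following results.

(i) An explicit Heisenberg form bounds the energy of all spin arrangements from below (Theorem 1). Its positivity certifies that the ferromagnet is the global minimum.

(ii) The error made in eliminating the host is controlled, on the side needed for this certificate, by a second Heisenberg form. That form is of second order in the coupling between impurities and vanishes for parallel spins. This yields ferromagnetism of infinite arrays (Theorem 2 and its Corollary).

(iii) The occupancy rule is false in general. It must be supplemented by a connectivity condition on the hole density matrix.

## II. Earlier work on the magnetic ground state

The picture of Ref. [1] was developed into band-coupling models and tested by many first-principles calculations [2–4]. Analytic treatments start from the Haldane–Anderson model [5]. Krstajić *et al.* [6] expanded the two-impurity energy in the inter-impurity propagator, obtained competing double-exchange and superexchange terms, and treated the crystal in a molecular field. Their work is the closest precursor of our Eq. (15).

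For many impurities, the standard tool is the infinitesimal-rotation formula of Liechtenstein *et al.* [7]. It and its extensions [8,9] give the curvature of the energy at a reference state. Finite angles bring in higher-order spin interactions [10]. Bouzerar [11] recently proved a nonperturbative sign rule for these couplings on half-filled bipartite graphs, and noted that proving global minimality is a separate problem. Noncollinear competitors do occur in models of (III,Mn)V compounds [12].

For the pure double-exchange model [13] with classical spins, the majorization theorem for Schur products [14] implies that no arrangement lies below the ferromagnet. It supplies no margin against superexchange. A margin for Ising-like variables was obtained in the Falicov–Kimball model [15], and a gradient expansion exists for continuous spins [16].

We know of no earlier result that compares the ferromagnet with all noncollinear states in a hybridization model at finite hole density.

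## III. Method of calculation

*Hamiltonian:* We place $N$ impurities at arbitrary positions and use a finite orbital basis:

$$H[\mathbf n]=h\otimes1+\sum_i\Delta_i\otimes\tfrac12(1-\mathbf n_i\cdot\boldsymbol\sigma).\tag{1}$$

The real symmetric matrix $h$ is the majority-spin Hamiltonian of the ferromagnet. It contains the host bands, the dangling bonds, the crystal field and the hybridization, none of which is assumed small. The exchange splitting $\Delta_i$ is a real positive-definite $5\times5$ matrix on the $d$ shell of impurity $i$, and $\mathbf n_i$ is a classical unit vector. This is the level scheme of Ref. [1] with rigidly rotating exchange fields. The energy $E[\mathbf n]$ is the sum of the lowest $N_e$ eigenvalues.

Put $\Delta=\bigoplus_i\Delta_i$. Let $G^\uparrow(z)$ and $G^\downarrow(z)$ be the $d$ blocks of $(h-z)^{-1}$ and $(h+\Delta-z)^{-1}$. The Dyson equation gives

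$$M\equiv\Delta^{-1}+G^\uparrow,\qquad M^{-1}=\Delta-\Delta G^\downarrow\Delta.\tag{2}$$

*Conditions on the ferromagnet:* We make three assumptions. They concern only the collinear state, and Sec. IV D verifies them for dilute arrays.

(a) Filling the gap level gives a $d^5$ moment. That is, there is an energy $E_*$, not an eigenvalue of $h$ or $h+\Delta$, below which $h$ has $5N$ more eigenvalues than $h+\Delta$. Let $N_*$ be the total number of states below $E_*$. We take $N_e=N_*-N_h$, with $0\le N_h\le3N$ holes.

(b) The $3N$ highest eigenvalues $\varepsilon_a$ of $h$ below $E_*$ form a band $[\varepsilon_-,\varepsilon_+]$ of width $W$, strictly above the lower eigenvalues. The $3N\times3N$ matrix $u$ of their amplitudes on the $t_2$ orbitals is invertible.

Write $u=SO$, with $S=(uu^T)^{1/2}$ and $O$ orthogonal, and let $s$ be the smallest eigenvalue of $S$. Then $T=O\,{\rm diag}(\varepsilon_a)\,O^T$ is the Hamiltonian of the gap band in Löwdin site orbitals [17], and $S^2$ measures its $d$ character. The $t_2$ block of $M$ is

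$$M_t(E)=S(T-E)^{-1}S+\mathcal R(E),\tag{3}$$

where $\mathcal R$ is regular and increasing on $[\varepsilon_-,E_*]$.

(c) The band is narrow: there is a number $g>W$ with $\mathcal R(\varepsilon_-)\ge-s^2/g$.

Nothing here distinguishes a DBH (small $s$) from a CFR ($s$ near 1).

*Notation:* Let $w_{ij}=1-\mathbf n_i\cdot\mathbf n_j$ and $x_\pm=\max(\pm x,0)$. Let $\|\cdot\|$ be the Frobenius norm, and $\Omega(\mu;\mathbf n)=-{\rm Tr}(H[\mathbf n]-\mu)_-$ the grand potential.

On the impurity orbitals, $\Pi$ projects on spin along the local $\mathbf n_i$, and $\Pi'=1-\Pi$. For a spin-independent matrix $A$ with site blocks $A_{ij}$, let $A_{\mathbf n}$ be the restriction of $\Pi A\Pi$ to the range of $\Pi$. Its blocks are $A_{ij}\langle\chi_i|\chi_j\rangle$, where $\chi_i$ is the spinor along $\mathbf n_i$.

If $A$ is symmetric, then $A_{-\mathbf n}$ is the transpose of $A_{\mathbf n}$ for a suitable choice of spinor phases. For symmetric $A$ and $B$, the spin trace gives

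$${\rm Tr}(\Pi A\Pi'B)=\sum_{i<j}{\rm tr}(A_{ij}B_{ji})\,w_{ij},\qquad\|\Pi'A\Pi\|^2=\sum_{i<j}\|A_{ij}\|^2w_{ij}.\tag{4}$$

*Counting of states:* We write ${\rm pos}$ and ${\rm neg}$ for the numbers of positive and negative eigenvalues. For a Hermitian block matrix, each is the sum of its values for an invertible diagonal block and for the Schur complement of that block [18].

## IV. Results

The energy has three parts: the closed shell (A), the elimination of the host from the hole states (B), and the motion of the holes (C). Each contributes one coupling.

For the closed shell we evaluate the Green functions at $z=E_*+i\omega$. Let $\rho(\omega)$ be the operator norm of the intersite part of $G^\uparrow$. Define

$$J^0_{ij}=-\frac1{2\pi}\int_0^\infty\!d\omega\Big[{\rm Re\,tr}\big(\Delta_iG^\uparrow_{ij}\Delta_jG^\downarrow_{ji}\big)+\tfrac12\rho^2\|\Delta_iG^\downarrow_{ij}\Delta_j\|^2\Big],\tag{5}$$

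$$K_{ij}=\frac{2\|T_{ij}\|^2+g(g+W)\|S_{ij}\|^2/s^2}{g-W}.\tag{6}$$

Let $D[\mathbf n]$ be minus the sum of the $N_h$ largest eigenvalues of $T_{\mathbf n}$. This is a three-orbital double-exchange energy. Let $|a\rangle$ be the eigenvectors of $T$, $\mu$ its Fermi level for $N_h$ holes, and $p_i$ the projector on site $i$. Define

$$J^D_{ij}=-2\!\!\sum_{\varepsilon_a>\mu>\varepsilon_b}\!\!\eta_{ab}\,{\rm Re}\,\langle a|p_i|b\rangle\langle b|p_j|a\rangle,\qquad\eta_{ab}=\frac{(\varepsilon_a-\mu)(\mu-\varepsilon_b)}{\varepsilon_a-\varepsilon_b}.\tag{7}$$

**Theorem 1.** *Under (a)–(c), every spin arrangement satisfies*

$$E[\mathbf n]-E_{\rm FM}\ \ge\ D[\mathbf n]-D_{\rm FM}+\sum_{i<j}(J^0_{ij}-K_{ij})w_{ij}\ \ge\ \sum_{i<j}(J^D_{ij}+J^0_{ij}-K_{ij})\,w_{ij}.\tag{8}$$

Since $w_{ij}=\frac12|\mathbf n_i-\mathbf n_j|^2$, the last expression is a quadratic form. If it is positive on nonconstant vectors, the ferromagnet is the only ground state, up to a global rotation. Checking this requires one $N\times N$ diagonalization.

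### A. The closed shell

**1. An identity valid at all angles.** The trace of $H[\mathbf n]$ does not depend on $\mathbf n$, and

$$|x|-|y|=\frac1\pi\int_0^\infty\ln\frac{x^2+\omega^2}{y^2+\omega^2}\,d\omega.$$

Also $\det(H[\mathbf n]-z)=\det(h-z)^2\det\Delta\,\det M_{-\mathbf n}$. Hence

$$\Omega(E_*;\mathbf n)-\Omega_{\rm FM}(E_*)=-\frac1\pi\int_0^\infty\ln\Big|\frac{\det M_{-\mathbf n}}{\det M}\Big|\,d\omega .$$

Jacobi's identity for complementary minors, applied to $M\otimes1$, gives $\det M_{-\mathbf n}=(\det M)^2\det(M^{-1})_{\mathbf n}$. Since $M$ is symmetric, $\det M_{-\mathbf n}=\det M_{\mathbf n}$. The square of the ratio in the integrand is therefore $\det[M_{\mathbf n}(M^{-1})_{\mathbf n}]$, and

$$\Omega(E_*;\mathbf n)-\Omega_{\rm FM}(E_*)=-\frac1{2\pi}\int_0^\infty\ln|\det(1-X)|\,d\omega,\qquad X=\Pi M\Pi'M^{-1}\Pi.\tag{9}$$

The term linear in $X$ is the formula of Ref. [7].

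**2. The bound.** Applying $\ln y\le y-1$ to the eigenvalues of $(1-X)^\dagger(1-X)$ gives

$$\ln|\det(1-X)|\le-{\rm Re\,Tr}X+\tfrac12\|X\|^2.$$

On-site blocks commute with $\Pi$, so $\|X\|\le\rho\,\|\Pi'M^{-1}\Pi\|$. Equations (2) and (4) now give

$$\Omega(E_*;\mathbf n)-\Omega_{\rm FM}(E_*)\ge\sum_{i<j}J^0_{ij}w_{ij}.\tag{10}$$

### B. The hole-carrying level

**1. A comparison Hamiltonian.** Let $\mathcal N(E;\mathbf n)$ count the eigenvalues of $H[\mathbf n]$ below $E$. Put $g'=g/s^2$ and

$$\tilde H[\mathbf n]=T\otimes1-g'S\Pi'S.$$

We claim that, for almost every $E\in[\varepsilon_-,E_*]$,

$$\mathcal N(E;\mathbf n)\ge N_*-{\rm pos}(\tilde H[\mathbf n]-E).\tag{11}$$

Let $p={\rm pos}(T-E)$. Let $I$ and $I_t$ be the restrictions to the range of $\Pi'$ on the $d$ and $t_2$ orbitals, respectively. Consider the block matrices

$$\begin{pmatrix}h\otimes1-E&I^\dagger\\ I&-\Delta^{-1}\end{pmatrix},\qquad\begin{pmatrix}T\otimes1-E&SI_t^\dagger\\ I_tS&1/g'\end{pmatrix}.$$

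Count the negative eigenvalues of the first and the positive eigenvalues of the second, each by both Schur complements. Conditions (a) and (b) give $2\,{\rm neg}(h-E)=N_*+5N-2p$, so

$$\mathcal N(E;\mathbf n)=N_*+5N-2p-{\rm neg}\,M_{-\mathbf n},$$

$${\rm neg}\,[S(T-E)^{-1}S-1/g']_{-\mathbf n}=3N-2p+{\rm pos}(\tilde H[\mathbf n]-E).$$

Deleting the $2N$ orbitals of $e$ symmetry lowers ${\rm neg}\,M_{-\mathbf n}$ by at most $2N$. By Eq. (3) and (c), $M_t(E)\ge S(T-E)^{-1}S-1/g'$. Thus ${\rm neg}\,M_{-\mathbf n}$ is at most $2N$ plus the left side of the second identity. This proves Eq. (11).

**2. The comparison is exact for parallel spins.** For the ferromagnet, the minority block of $\tilde H$ is $T-g'S^2\le\varepsilon_+-g<\varepsilon_-$. Equation (11) then gives $\mathcal N\ge N_*-p$. The reverse inequality is obvious, so there is no minority level in $(\varepsilon_-,E_*)$. All holes lie in the majority gap band, and

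$$E_{\rm FM}=\Omega_{\rm FM}(E_*)+N_*E_*+D_{\rm FM}.$$

For any $\mathbf n$ and any $\mu'\in[\varepsilon_-,\varepsilon_+]$,

$$E[\mathbf n]\ge\Omega(\mu';\mathbf n)+\mu'N_e=\Omega(E_*;\mathbf n)+\int_{\mu'}^{E_*}\mathcal N\,dE+\mu'N_e.$$

Inserting Eq. (11), and using $\tilde H\le\varepsilon_+$, we obtain

$$E[\mathbf n]\ge\Omega(E_*;\mathbf n)+N_*E_*-\mu'N_h-{\rm Tr}(\tilde H[\mathbf n]-\mu')_+ .\tag{12}$$

**3. Removal of the antiparallel component.** Write a vector as $x=y+y'$, with $y=\Pi x$. On the range of $\Pi'$, the matrix $S'=\Pi'S\Pi'$ is at least $s$. Define

$$\xi=S'^{-1}\Pi'Sy,\qquad\psi=y'+\xi,\qquad\alpha=|\Pi'Ty|.$$

Then $\Pi'Sx=S'\psi$, so $g'|\Pi'Sx|^2\ge g|\psi|^2$. Since $T-\mu'\le W$,

$$\langle x|\tilde H-\mu'|x\rangle-\langle y|T-\mu'|y\rangle\le2\alpha(|\psi|+|\xi|)+W(|\psi|+|\xi|)^2-g|\psi|^2 .$$

The maximum of the right side over $|\psi|$ is

$$\frac{\alpha^2+2g\alpha|\xi|+gW|\xi|^2}{g-W}\le\frac{2|\Pi'Ty|^2+g(g+W)|\Pi'Sy|^2/s^2}{g-W}.$$

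The last expression is a positive quadratic form in $x$. By Eq. (4), its trace is $\sum_{i<j}K_{ij}w_{ij}$. The function ${\rm Tr}(\cdot)_+$ is monotone and subadditive, so

$${\rm Tr}(\tilde H[\mathbf n]-\mu')_+\le{\rm Tr}(T_{\mathbf n}-\mu')_++\sum_{i<j}K_{ij}w_{ij}.$$

Choose $\mu'$ to be a Fermi level of $T_{\mathbf n}$, so that $\mu'N_h+{\rm Tr}(T_{\mathbf n}-\mu')_+=-D[\mathbf n]$. Equations (10) and (12) then give the first inequality of Theorem 1.

### C. The double-exchange energy

**1. A triangle inequality with remainder.** Let $A$ and $B$ be Hermitian, with eigenvalues $\alpha$ and $\beta$. Choose a Hermitian unitary $\Sigma$ with $\Sigma(A+B)=|A+B|$. Expanding the square shows that

$${\rm Tr}|A|-{\rm Tr}\,\Sigma A=\tfrac12\sum_{\alpha,\beta}|\alpha|\,\big|\langle\alpha|\Sigma|\beta\rangle-{\rm sgn}(\alpha)\langle\alpha|\beta\rangle\big|^2 .$$

The same identity holds for $B$, with $|\beta|$ and ${\rm sgn}(\beta)$. Add the two and keep only the terms with $\alpha\beta<0$. Using $a|x-c|^2+b|x+c|^2\ge4ab|c|^2/(a+b)$ for $a,b>0$, we find

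$${\rm Tr}|A|+{\rm Tr}|B|-{\rm Tr}|A+B|\ge2\sum_{\alpha\beta<0}\frac{|\alpha\beta|}{|\alpha|+|\beta|}\,|\langle\alpha|\beta\rangle|^2 .$$

**2. Application to the holes.** Take $A=(T-\mu)\otimes1$ and $B=UAU$, with $U=\Pi-\Pi'=\sum_ip_i\otimes\mathbf n_i\cdot\boldsymbol\sigma$. Then $\frac12(A+B)$ is the direct sum of $T_{\mathbf n}-\mu$ and $T_{-\mathbf n}-\mu$, which have the same spectrum. Since ${\rm Tr}\,T_{\mathbf n}={\rm Tr}\,T$, the left side above equals

$$8\big[{\rm Tr}(T-\mu)_+-{\rm Tr}(T_{\mathbf n}-\mu)_+\big]\le8\,(D[\mathbf n]-D_{\rm FM}).$$

On the right side, the spin sum gives a factor 2, and the two orders of the signs give another. Therefore

$$D[\mathbf n]-D_{\rm FM}\ge\sum_{\varepsilon_a>\mu>\varepsilon_b}\eta_{ab}\Big|\sum_i\langle a|p_i|b\rangle\,\mathbf n_i\Big|^2.\tag{13}$$

Because $\sum_i\langle a|p_i|b\rangle=0$, the right side equals $\sum_{i<j}J^D_{ij}w_{ij}$. This completes the proof of Theorem 1.

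**3. Insulators and connectivity.** Suppose $T$ has a gap $\delta$ at the Fermi level, and let $P$ project on the hole states. With $\mu$ at midgap, $\eta_{ab}\ge\delta/4$. For a real site function $f$,

$$\sum_{\varepsilon_a>\mu>\varepsilon_b}|\langle a|f|b\rangle|^2=\tfrac12\|[P,f]\|^2=\sum_{i<j}\|P_{ij}\|^2(f_i-f_j)^2.$$

Hence

$$D[\mathbf n]-D_{\rm FM}\ge\frac\delta2\sum_{i<j}\|P_{ij}\|^2w_{ij}.\tag{14}$$

Every coupling here is nonnegative, whatever the disorder, and no free carriers are needed.

Conversely, suppose the bonds with $P_{ij}\ne0$ split the impurities into disconnected groups. Rotating the groups separately leaves the energy of the trial state $P$ unchanged, so it costs no double-exchange energy. In an insulator, double exchange therefore singles out the ferromagnet *if and only if* $P$ connects the impurities.

### D. Infinite periodic arrays

**1. Setting.** Let $h_0$ be a real finite-range Hamiltonian of the zincblende host, together with uncoupled $d$ orbitals placed far from the gap. Each impurity adds the same $T_d$-symmetric perturbation $v$ on a finite neighborhood that includes its $d$ shell. The neighborhoods do not overlap. The perturbation contains the hybridization and the impurity potential, and it may be strong.

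We assume that one isolated impurity has a threefold majority $t_2$ level $\varepsilon_0$ in the gap, with real wave functions $\phi=(\phi_1,\phi_2,\phi_3)$ and $d$ weight $Z>0$. We also assume that its moment is $d^5$ when this level is filled. Fix a circle $\Gamma$ centered at $\varepsilon_0$, with rightmost point $E_*$. Choose it so that the closed disc lies in the host gap and contains no other majority level, and so that (a) holds for the isolated impurity.

The array has $r$ impurities per cell, and impurity $i$ lies in cell $\mathbf R_i\in\mathbb Z^3$. We use the submultiplicative norm

$$\|A\|_*=\max_i\sum_j(1+|\mathbf R_i-\mathbf R_j|)^2\|A_{ij}\|,$$

which controls the Bloch matrix $A(\mathbf k)$ and its first two derivatives. Let $\mathcal G(z)$ be the part of $(h_0-z)^{-1}$ that joins different neighborhoods. In fixed energy units, define

$$\zeta=\sup_z(1+|z-E_*|)\,\|\mathcal G(z)\|_*,\qquad\tau_{ij}=-\phi^Tv\,\mathcal G_{ij}(\varepsilon_0)\,v\phi,\tag{15}$$

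where $z$ runs over $\Gamma$ and the line ${\rm Re}\,z=E_*$. The matrix $\tau$ is the hopping between gap levels, and $\|\tau\|_*=O(\zeta)$.

Consider a real symmetric periodic hopping pattern $b$ with $\|b\|_*<\infty$. For $\nu$ holes per impurity, $0<\nu<3$, let $\mu_0$ be its Fermi level and $P$ the projector on the states above $\mu_0$. We call $b$ *regular* if two conditions hold.

(I) The bonds with $P_{ij}\ne0$ connect all impurities.

(II) Either $\mu_0$ lies in a gap, or there is an ordinary Fermi surface. The latter means that $\mu_0$ is an eigenvalue of $b(\mathbf k)$ only on a null set, and that for each direction $\mathbf e$ there is a point $\mathbf k_0$ of this set where $\mathbf e\cdot\nabla b$ is positive definite on the $\mu_0$ eigenspace.

For a periodic spin arrangement, let $e[\mathbf n]$ be the limit of $E[\mathbf n]/N$ on large tori. Let $\bar w[\mathbf n]$ be the average of $w_{ij}$ over pairs in the same or adjacent cells. It vanishes only for the ferromagnet.

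**Theorem 2.** *Let $b$ be regular. There are $c,c'>0$, depending only on $b$, $\nu$, the host and the isolated impurity, with the following property. If*

$$\|\tau-tb\|_*+\zeta^2\le c't$$

*for some $t>0$, then every periodic spin arrangement, of any period, satisfies*

$$e[\mathbf n]-e_{\rm FM}\ge c\,t\,\bar w[\mathbf n].$$

The proof occupies the next three items. The hypothesis gives $t=O(\zeta)$, so $\zeta$ is small when $c'$ is small.

**2. The terms $J^0$ and $K$ are of second order.** Let $\gamma(z)$ be the Green function of one impurity on its neighborhood, and put $\Lambda=1-\gamma v$. By the Dyson equation, the Green function of the array on the neighborhoods is

$$\gamma+(1+\Lambda\mathcal Gv)^{-1}\Lambda\mathcal G\Lambda^T=\gamma+\Lambda\mathcal G\Lambda^T+O(\zeta^2).\tag{16}$$

The same formula holds for minority spin on the line ${\rm Re}\,z=E_*$, with $v+\Delta_i$ in place of $v$. These estimates are in the norm $\|\cdot\|_*$, which does not increase on passing to a torus.

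For small $\zeta$, the determinant of $1+\Lambda\mathcal Gv$ has no winding along $\Gamma$. So $h$ has exactly $3N$ eigenvalues inside $\Gamma$. Near $\varepsilon_0$ we have $\gamma=\phi\phi^T/(\varepsilon_0-z)+$ regular terms. Integrating the $t_2$ block of Eq. (16) around $\Gamma$, with weights $1$ and $z-\varepsilon_0$, gives

$$S^2=Z+O(\zeta),\qquad S(T-\varepsilon_0)S=Z\tau+O(\zeta^2).$$

Thus (b) holds, $W=O(\zeta)$, and

$$T=\varepsilon_0+\tau+O(\zeta^2).\tag{17}$$

Cauchy's formula on $\Gamma$ bounds $\mathcal R$ near $\varepsilon_0$ by a constant, so (c) holds with a fixed $g$. By the first Schur-complement count in Sec. IV B, condition (a) is equivalent to $M(E_*)<0$. This inequality survives an $O(\zeta)$ change, so (a) holds.

The intersite parts of $T$ and $S$ are $O(\zeta)$. Those of $G^{\uparrow}$ and $G^{\downarrow}$ are $O(\zeta/(1+\omega))$. Equations (5) and (6) therefore give

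$$\sum_{j\ne i}(1+|\mathbf R_i-\mathbf R_j|)^2\,(|J^0_{ij}|+K_{ij})=O(\zeta^2).$$

Along a path of $\ell$ steps from $i$ to $j$, $w_{ij}$ is at most $\ell$ times the sum of $w$ over the steps. Using paths through adjacent cells, we conclude that $J^0$ and $K$ contribute at most $C\zeta^2\bar w$ per impurity.

It remains to show that double exchange contributes at least a constant times $t\bar w$. The theorem then follows by decreasing $c'$.

**3. The gapped case.** By (I), a periodic set of bonds, with finitely many per cell, connects the array and has $P_{ij}\ne0$. For small $c'$, Eq. (17) shows that $T$ has a gap of order $t$, and that its projector remains bounded away from zero on these bonds. Equation (14) and the same path argument give the required bound.

**4. The metallic case.** For each Cartesian component of $\mathbf n$, write the Fourier component at $\mathbf q\in[-\pi,\pi]^3$ as $f\in\mathbb C^r$. We regard $f$ as a diagonal matrix on the impurities of a cell, and denote its mean by $\bar f$. Then $\bar w$ is at most a constant times the sum, over all components, of

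$$|f|_{\mathbf q}^2\equiv|\mathbf q|^2|f|^2+|f-\bar f|^2 .$$

Put $B=(T-\mu)/t$, with eigenvalues $x_a$. In the infinite-volume limit, the right side of Eq. (13) per cell is $t$ times the sum, over the same components, of

$$Q_B(\mathbf q,f)=\int\!\frac{d^3k}{(2\pi)^3}\sum_{x_a>0>x_b}\frac{x_a|x_b|}{x_a+|x_b|}\,|\langle a,\mathbf k+\mathbf q|f|b,\mathbf k\rangle|^2 .$$

The weight, extended by zero, is continuous in $(x_a,x_b)$. Hence $Q$ is continuous in $(B,\mathbf q,f)$.

By (II), the integrated density of states of $b$ is continuous and strictly monotone at $\mu_0$. For small $c'$, the matrix $B$ is therefore $C^2$-close to $b-\mu_0$. It suffices to prove $Q_B\ge{\rm const}\,|f|^2_{\mathbf q}$ in a $C^2$ neighborhood of $b-\mu_0$.

Suppose this fails. Then there are $B_m\to b-\mu_0$, $\mathbf q_m\to\mathbf q$ and unit vectors $f_m\to f$ such that

$$Q_m\equiv Q_{B_m}(\mathbf q_m,f_m)<|f_m|^2_{\mathbf q_m}/m.$$

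*The limit is a uniform rotation.* By continuity, $Q_{b-\mu_0}(\mathbf q,f)=0$. So multiplication by $F=fe^{i\mathbf q\cdot\mathbf R}$ obeys $PF(1-P)=0$. Since $P$ is real, transposition gives $(1-P)FP=0$. Hence $F$ commutes with $P$, and (I) forces it to be constant. Thus $\mathbf q=0$ and $f$ is constant.

*Long waves cost order $q^2$.* We show that $Q_m\ge{\rm const}\,|\mathbf q_m|^2$. We may assume $\mathbf q_m\ne0$ and $\mathbf q_m/|\mathbf q_m|\to\mathbf e$. Take $\mathbf k_0$ from (II). Let $x_j(\mathbf k)$ be the $j$th lowest eigenvalue of $B_m$, with $j$ chosen so that its limit vanishes at $\mathbf k_0$.

In a fixed small ball about $\mathbf k_0$, and for large $m$, the corresponding eigenvectors lie close to the eigenspace in (II). By the Hellmann–Feynman theorem, $x_j$ increases along $\mathbf q_m$ at a rate of at least some $v_0>0$. It therefore has a zero on every line parallel to $\mathbf q_m$ through a fixed small transverse disc.

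Let $\mathbf k$ lie between $|\mathbf q_m|/3$ and $2|\mathbf q_m|/3$ before this zero, and put $y=v_0|\mathbf q_m|/3$. The states at $\mathbf k$ with energy $\le-y$ span at least $j$ dimensions. The states at $\mathbf k+\mathbf q_m$ with energy $\ge y$ span at least $3r-j+1$. These two subspaces share a unit vector, in which the expectation value of $f_m$ is bounded away from zero. The integrand is thus at least a constant times $y$, on a set whose volume is of order $|\mathbf q_m|$. This proves the claim.

*Variations within a cell are also controlled.* The weight in $Q$ is at most $(x_a-x_b)/4$. With $P_B$ the projector on the positive eigenvalues of $B$,

$$\begin{aligned}4Q_B(\mathbf q,1)&\le\int\!\frac{d^3k}{(2\pi)^3}\,{\rm tr}\,[B(\mathbf k+\mathbf q)-B(\mathbf k)][P_B(\mathbf k+\mathbf q)-P_B(\mathbf k)]\\&=\int\!\frac{d^3k}{(2\pi)^3}\,{\rm tr}\,[2B(\mathbf k)-B(\mathbf k+\mathbf q)-B(\mathbf k-\mathbf q)]P_B(\mathbf k)\le C|\mathbf q|^2 .\end{aligned}$$

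The argument that forced $F$ to be constant also shows that $Q_{b-\mu_0}(0,\cdot)$ is positive definite on vectors of zero mean. By continuity, so is $Q_{B_m}(\mathbf q_m,\cdot)$, uniformly for large $m$. Since $\sqrt Q$ is a seminorm in $f$,

$$|f_m-\bar f_m|^2\le C(Q_m+|\mathbf q_m|^2)\le C'Q_m.$$

Therefore $|f_m|^2_{\mathbf q_m}\le C''Q_m$, which is a contradiction. Theorem 2 is proved.

## V. Simple models of the impurity arrangement

### A. The cubic array

Place the impurities on a simple cubic lattice of spacing $L$ along the cube axes. This is the geometry of a cubic supercell with one impurity.

The twofold rotations, the mirror $y\leftrightarrow z$ and the relation $\tau_{ji}=\tau_{ij}^T$ force the hopping along $x$ to be ${\rm diag}(t_\sigma,t_\pi,t_\pi)$, and similarly along the other axes. Put $t=(t_\sigma^2+t_\pi^2)^{1/2}$, assumed nonzero. Let $t'$ be the $*$-norm of the part of $\tau$ beyond nearest neighbors.

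**Corollary.** *For every $0<\nu<3$ there is $c'>0$, independent of $L$, $t_\sigma$ and $t_\pi$, such that $t'+\zeta^2\le c't$ makes the ferromagnet strictly lower in energy than every other periodic spin arrangement.*

*Proof.* We show that the nearest-neighbor pattern is always regular. It has three uncoupled bands,

$$t\,b_\alpha(\mathbf k)=2t_\sigma\cos k_\alpha+2t_\pi\sum_{\beta\ne\alpha}\cos k_\beta .$$

They are nonconstant analytic functions with the same density of states. So $\mu_0$ lies strictly inside each band, and its level set is null.

For the axis $x$, choose a band $\alpha$ in which $\cos k_x$ has a nonzero coefficient. At fixed $(k_y,k_z)$, the hole region is an arc in $k_x$, always centered at the same point, $0$ or $\pi$. For an open set of $(k_y,k_z)$ the arc is neither empty nor full. The integral of $\cos k_x$ over the hole region is therefore nonzero, so $P_{ij}\ne0$ for neighbors along $x$. The other axes are alike, which proves (I).

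The endpoints of these arcs form a piece of Fermi surface on which $\partial b_\alpha/\partial k_x\ne0$. If $t_\sigma=t_\pi$, all three bands coincide. Otherwise $b_\alpha=b_\beta$ only on the planes $k_\alpha=\pm k_\beta$, where $b_\alpha$ is nowhere locally constant. The piece then contains a nondegenerate point.

Given $\mathbf e$, choose the axis $x$ so that $e_x\ne0$. The reflections $k_\beta\to-k_\beta$ preserve all three bands, and they carry this point to one where $\mathbf e\cdot\nabla b_\alpha>0$. This proves (II).

Theorem 2 applies in a neighborhood of each point of the circle $(t_\sigma,t_\pi)/t$. A finite cover of the circle gives a uniform $c'$. ∎

The condition holds for all large $L$ if

$$(1+|z-E_*|)\,\|\mathcal G_{ij}(z)\|\le Ce^{-\lambda L|\mathbf R_i-\mathbf R_j|}\quad\text{and}\quad t\ge e^{-\lambda'L},\qquad\lambda'<\sqrt2\,\lambda.$$

Indeed, then $t'=O(e^{-\sqrt2\lambda L})$ and $\zeta^2=O(e^{-2\lambda L})$. For an isotropic tail $e^{-\kappa(z)R}/R$, a small circle $\Gamma$ allows both exponents to be taken close to $\kappa(\varepsilon_0)$. The fillings $\nu=1$ (Mn), $\nu=2$ (Cr) and all compensated values are included.

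### B. A cluster that violates the occupancy rule

Take six impurities at the corners of a triangular prism. Let their $t_2$ levels lie at zero, with filled and uncoupled $e$ levels. Let the hopping be the same for all three orbitals: $t_1>0$ within each triangle, and $0<t_2<3t_1/2$ between corresponding corners. Take a scalar exchange splitting $\Delta$ larger than the bandwidth.

In the ferromagnet, each orbital has the levels $2t_1\pm t_2$ and the doubly degenerate levels $-t_1\pm t_2$. With one hole per impurity, the $t_2$ level is partly filled on every site, as for Mn. The twelve $t_2$ electrons have energy $-12t_1$.

Now reverse the spins of one triangle. Each level $-t_1$ couples through $t_2$ to a level $-t_1+\Delta$ on the other triangle. The energy changes by

$$-12\left[\sqrt{\Delta^2/4+t_2^2}-\Delta/2\right]<0 .$$

The ferromagnet is thus not the ground state for any such $\Delta$, however large. The inequality is strict, so it survives small changes of all parameters. The reason is the one found in Sec. IV C: the hole states $2t_1\pm t_2$ are both occupied, and $P_{ij}$ vanishes between the triangles.

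### C. Qualitative consequences

**1. Accuracy of the double-exchange bound.** For one hole on two single-orbital sites with hopping $t$ and spin angle $\theta$, the exact cost is $t(1-\cos\frac\theta2)$. Equation (13) gives $\frac t4(1-\cos\theta)$, which agrees at small angles.

For a long planar spiral in a single band, the exact dispersion is $\frac12[\varepsilon(\mathbf k+\mathbf q/2)+\varepsilon(\mathbf k-\mathbf q/2)]$. The cost is $\frac18$ of the Brillouin-zone average of $\delta(\varepsilon-\mu)(\mathbf q\cdot\nabla\varepsilon)^2$. Equation (13) gives $\frac1{12}$ of the same average. The global bound thus retains two thirds of the exact spin stiffness.

**2. The role of $d$ character.** If $v$ couples the impurity to the host only through a hybridization $V$, Eq. (15) becomes $\tau=-Z\,V^T\mathcal G(\varepsilon_0)V$. The ferromagnetic margin carries the $d$ weight of the hole as an explicit factor. This is consistent with the weakening of ferromagnetism found in Ref. [1] for host-like holes.

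The role of an exchange coupling is played by $g$, which sets the splitting of the gap level in $\tilde H$. The splitting of the valence-band maximum does not enter.

**3. Screening preserves the bound.** Add to the energy any differentiable convex functional of the charge density, such as the Hartree energy. Let $h$ contain its potential in the self-consistent ferromagnet. A convex functional lies above its tangent, so the self-consistent energy difference is at least $E[\mathbf n]-E_{\rm FM}$. Theorem 1 therefore remains valid.

## VI. Conclusions

We have extended the occupancy rule of Mahadevan and Zunger from a comparison of two states of a pair to a statement about all spin arrangements of arbitrarily many impurities. Equation (8) certifies ferromagnetism from one collinear calculation, for DBH and CFR holes alike. In sufficiently dilute periodic arrays with a regular hopping pattern, the first-order double exchange provably outweighs all competing terms. Connectivity of the hole density matrix is the additional ingredient, and without it the rule can fail.

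The results concern zero temperature, classical spins and rigid exchange fields. They omit spin-orbit coupling and Mott correlations, and they require an impurity band separated from the valence band. For a random alloy, Theorem 1 is a sufficient criterion that must be evaluated case by case. The constants of Theorem 2 are not explicit, and we have not evaluated either theorem for a specific compound.
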